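\documentclass[showpacs,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\par\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Exact multiaffine and multi-growth exponents of surfaces grown with power-law noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The high-order height-height correlation functions of $1+1$ dimensional ballistic deposition with noise tail $\Prob(\eta>s)=s^{-\mu}$ are determined rigorously. For $\mu>2$ and every $q\ge\mu-1$, the $q$th order function measured on a large sample is asymptotic to $2\max(|x|,t)\langle\eta^{q+1}\rangle/[(q+1)(v-m)]$, where $v$ is the growth velocity and $m$ is the mean noise. Thus $\alpha_q=\beta_q=1/q$ exactly at finite $q$, and the KPZ scaling law fails. For $q<\mu-1$ the function stays bounded as the sample grows. For L\'evy noise, $\mu\le2$, both exponents equal $1/q$ for all $q\ge1$.
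\end{abstract}

\pacs{05.40.-a, 05.45.Df, 68.35.Ct}

\maketitle

\section{Introduction}
Burning fronts and fluid fronts in porous media roughen as they advance. Their height differences grow as $x^\alpha$ with distance and as $t^\beta$ with time. In the KPZ (Kardar-Parisi-Zhang) class the two exponents obey $\alpha+\alpha/\beta=2$, and $\alpha=1/2$ in one dimension \cite{KPZ}. Measured values of $\alpha$ are often larger. Zhang attributed this to noise with a power-law tail of index $\mu$ \cite{Zhang}, and a scaling argument gives $\alpha=3/(\mu+1)$ for $2<\mu<5$ \cite{Flory}.

Two exponents do not suffice for such surfaces. Both BD (ballistic deposition) with power-law noise \cite{Barabasi} and combustion fronts in paper \cite{Myllys} are multiaffine. Let $\delta h$ be the height minus its spatial mean, and let
\begin{equation}
C_q(x,t)=\langle|\delta h(x'+x,t'+t)-\delta h(x',t')|^q\rangle_{x',t'} .
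\end{equation}
The short-distance laws $C_q(x,0)\sim x^{q\alpha_q}$ and $C_q(0,t)\sim t^{q\beta_q}$ then have exponents that depend on $q$.

Katsuragi and Honjo \cite{KH,KH2} simulated the BD model for $2\le\mu\le5$. At large $q$ they found $\beta_q\simeq1/q$ and $1/q\le\alpha_q\le2/(q+1)$, the upper value being the one required by the KPZ law. They derived $\beta_q\simeq1/q$ for $q\gg1$ from an assumption on a local singularity exponent, and they left the L\'evy range $\mu\le2$ open. Isolated discontinuities are known to produce the exponent $1/q$, both in prescribed profiles \cite{Mitchell} and in Burgers turbulence \cite{BK}. It has to be shown, however, that the growth rule makes them dominant, and from which order on.

The BD model is also a last-passage percolation model. The rigorous work on heavy-tailed models of this kind concerns the total height: its shape function \cite{Martin02,Martin04}, its scaling limit for $\mu<2$ \cite{HM}, and its growth rate at $\mu=2$ \cite{GGN,BSV}. For queueing networks with a fixed number of stations, long delays are known to come from one long service \cite{PV,BF}. We use the same principle, but we need it uniformly in the system size, at growing separations, and for a single sample.

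In this paper we obtain $C_q(x,t)$, including its amplitude, for $\mu>2$ and all $q\ge\mu-1$. We also obtain the exponents for $\mu\le2$ and all $q\ge1$. To our knowledge, these exponents have not been derived rigorously before.

\section{Model and results}
The surface grows on a ring of $L\ge3$ sites by the rule of Ref.~\cite{KH},
\begin{equation}
h(x,t+1)=\max_{|y-x|\le1}\,[h(y,t)+\eta(y,t)]\quad(t\ge0),\qquad h(x,t)=0\quad(t\le0).
\end{equation}
The weights $\eta$ are independent, with $\Prob(\eta>s)=s^{-\mu}$ for $s\ge1$. A sample consists of $N$ independent runs. The bracket $\langle\cdot\rangle$ is the arithmetic mean over its $V=NLT$ points with $0\le t'<T$, the runs being continued past $T$ as needed. It differs from the expectation $\E$; indeed $\E C_q=\infty$ for $q\ge\mu$. The largest weight in the sample is of order $M=V^{1/\mu}$. For a separation $(x,t)\neq(0,0)$ with $t\ge0$, put $r=\max(|x|,t)$.

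For $\mu>2$, let $m=\E\eta=\mu/(\mu-1)$, and let $v=\lim_{t\to\infty}\E h(0,t)/t$ be the velocity on the infinite line. Lemma~\ref{shape} shows that $b=v-m$ is positive and finite.

\begin{theorem}\label{main}
Let $\mu>2$. Let $L,T\to\infty$ with $M\le\min(L,T)^{1-\omega}$ for some fixed $\omega>0$.

(a) If $q>\mu-1$, and $r\le M^\kappa$ for a fixed $\kappa<(q+1-\mu)/(q-1)$, then
\begin{equation}
C_q(x,t)=[1+o(1)]\,\frac{2\max(|x|,t)}{(q+1)(v-m)}\,\langle\eta^{q+1}\rangle , \label{law}
\end{equation}
where $o(1)$ tends to zero in probability.

(b) If $q=\mu-1$, Eq.~(\ref{law}) holds for each fixed $(x,t)$.

(c) If $0<q<\mu-1$, then $\E C_q(x,t)=O(r^q)$ for $r\le T$, uniformly in all $L$, $T$ and $N$.
\end{theorem}

In (a) and (b), $C_q(x,0)/C_q(1,0)$ is asymptotic to $|x|$ and $C_q(0,t)/C_q(0,1)$ to $t$, so that $\alpha_q=\beta_q=1/q$. The amplitude follows from the classical limit theorems for independent sums. In (a), $\langle\eta^{q+1}\rangle/M^{q+1-\mu}$ converges in law to a positive stable variable of index $\mu/(q+1)$. In (b), $\langle\eta^{\mu}\rangle/\ln V\to1$ in probability.

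\begin{theorem}\label{levy}
Let $q\ge1$ and $N$ be fixed, and let $L\to\infty$ with $T/L$ bounded away from $0$ and $\infty$. Put $Z=LC_q(x,t)/(rM^q)$. If $0<\mu<2$ and $r=o(L)$, then $Z$ and $1/Z$ are bounded in probability. If $\mu=2$ and $r=o(L/\ln^2L)$, the same is true of $Z/\ln^qL$ and $1/(Z\ln L)$.
\end{theorem}

The proofs use directed paths. Extend the noise periodically to all $x$. A path takes steps $(0,1)$ and $(\pm1,1)$, and its weight is the sum of $\eta$ over its sites other than the last. For points $p=(x,t)$ and $p'=(x',t')$, write $p\preceq p'$ if $|x'-x|\le t'-t$. If also $p\ne p'$, we say that $p$ precedes $p'$ and write $p\prec p'$. Let $G(p,p')$ be the largest weight of a path from $p$ to $p'$, and let $G^w$ be the same quantity for the weights $\min(\eta,w)$. For $0\le t_0\le t$,
\begin{equation}
h(p)=\max_y\,[h(y,t_0)+G((y,t_0),p)] . \label{paths}
\end{equation}
In particular, $h$ is nondecreasing in the order $\preceq$.

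Constants never depend on $L$, $T$ or $N$. An event is \emph{overwhelming} if it fails with probability $O(n^{-A})$ for every $A$. The next two lemmas are proved in the appendices, and $L=\infty$ is allowed in them.

\begin{lemma}\label{shape}
Let $\mu>2$ and $4\gamma=1/2-1/\mu$. There is an even, concave, $\gamma$-H\"older function $g$ on $[-1,1]$, with $g(1)=m$ and $[g(u)-m]/(1-u)\to\infty$ as $u\to1$, such that $v=g(0)$ and $\Gamma(x,t)=tg(x/t)$ satisfy the following.

(i) If $n\le L^2$ and $n^{1-\gamma}\le w\le n$, the event that $|G^w(p,p')-\Gamma(p'-p)|\le w\ln^3n$ for all $p\preceq p'$ in a given square of side $10n$ is overwhelming.

(ii) If $|x|\le t\le n\le L^2$, then $\E|G(0,(x,t))-\Gamma(x,t)|=O(n^{1-\gamma})$. If $k\le\min(L,t)$, then $\E h(0,t)\le vt+O(tk^{-\gamma})$.

(iii) There is a constant $K_0$ such that, for $\epsilon>0$ and $s\ge K_0n$, the probability that some path of at most $n$ steps ending at a given point has weight above $s$ is $O(n^2s^{-\mu+\epsilon})$.
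\end{lemma}

\begin{lemma}\label{corner}
The function $g$ is differentiable at $0$, so that $v-g(u)=o(u)$.
\end{lemma}

\section{Height differences}
In this section $\mu>2$. A large weight raises the surface inside its forward cone. The edge of the cone is reached by a single path, so it rises at rate $m$, while the surrounding surface rises at rate $v$. We therefore expect two steps that move at unit speed and lose height at rate $b$. We prove that these steps account for the large height differences.

First, we examine the growth path at a fixed site. Put $U_k(t)=h(0,t+k)-h(0,t)$. Distances are measured in the maximum norm.

\begin{lemma}\label{flat}
For $k\le L$, $0\le t_1<k$ and $I\ge1$,
\begin{equation}
\frac1I\sum_{i=0}^{I-1}\E|U_k(t_1+ik)-vk|=O(k^{1-\gamma}). \label{first}
\end{equation}
If $p=(0,t)$ with $t$ uniform in $[0,T)$, and $R\to\infty$ with $R=o(\min(L,T))$, then in probability
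\begin{equation}
\max_{|p'-p|\le R}|h(p')-h(p)-v(t'-t)|=o(R). \label{flatness}
\end{equation}
\end{lemma}
\pf The increments telescope, so by Lemma~\ref{shape}(ii) their means add up to at most $I[vk+O(k^{1-\gamma})]$. Each increment is at least the value of $G$ between its end points, so $\E(vk-U_k)_+=O(k^{1-\gamma})$. These two bounds give Eq.~(\ref{first}).

Fix a small $u>0$, and put $k=\lceil R/u\rceil$ and $p_\pm=p\pm(0,k)$. With probability tending to one, $t\ge k$, and then
\[
h(p_-)+G(p_-,p')\le h(p')\le h(p_+)-G(p',p_+).
\]
By Eq.~(\ref{first}), $h(p_\pm)=h(p)\pm vk+o(k)$. By Lemma~\ref{shape}(i), $G\ge\Gamma-o(k)$. The maximum in Eq.~(\ref{flatness}) is thus at most $2k[v-g(2u)]+o(k)$. Now let $u\to0$ and use Lemma~\ref{corner}. \done

Equation~(\ref{first}) is too weak to control rare events, so we improve it by passing from large scales to smaller ones. The $i$th \emph{cell} of size $n$ is $[-n,n]\times[in,(i+1)n]$, for $i\ge0$. Its base time is $t_0=\max(i-1,0)n$. On the region
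\[
\mathcal R=\{(x,t):\ 0\le t-t_0\le3n,\ |x|+t-t_0\le5n\}
\]
define
\begin{equation}
\tilde h(p)=\max_y\,[h(y,t_0)+\Gamma(p-(y,t_0))]. \label{hopf}
\end{equation}
This function depends only on the noise before $t_0$. Since $\Gamma$ is concave and homogeneous, it is superadditive, and
\begin{equation}
\tilde h(p')-\tilde h(p)\ge\Gamma(p'-p)\qquad(p\preceq p'). \label{super}
\end{equation}
Given $K$ and $B$, call the base \emph{smooth} if $|h(y,t_0)-h(y',t_0)|\le K|y-y'|+2Kn/B$ whenever $|y|,|y'|\le5n$.

\begin{lemma}\label{cell}
For each $K$ there are $K',c>0$ and a power of two $B$ with the following property. If $n$ is large and the base is smooth, then on the part of $\mathcal R$ with $t\ge t_0+n/2$ the function $\tilde h$ changes by at most $K'$ between neighboring points, and it increases by at least $m+c$ along each step $(\pm1,1)$. If $t_0=0$, this holds on all of $\mathcal R$.
\end{lemma}
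\pf If $t_0=0$, then $\tilde h=vt$. Otherwise choose $u_1\in(0,1)$ such that the slopes of $g$ on $[u_1,1]$ are at most $-K-1$. Let $\ell=t-t_0\ge n/2$. If $x-y$ exceeds $\lceil u_1\ell\rceil$ by $d>2Kn/B$, replacing $y$ by $y+d$ increases the bracket in Eq.~(\ref{hopf}). The other side is symmetric. Hence, for large $B$ and $n$, the directions from a maximizer to $p$ and to its neighbors lie in $[-u_2,u_2]$, where $u_2=(1+u_1)/2$. The function $\Gamma$ is Lipschitz on this cone, which gives $K'$.

Let $P$ bound the slopes of the supporting lines of $g$ at points of $[-u_2,u_2]$. Choose $u_3<1$ with $c=g(u_3)-m-P(1-u_3)>0$. Every such line is at least $m+c$ at $u=\pm1$. By concavity, $\Gamma$ increases by at least $m+c$ along a step $(\pm1,1)$ within the cone. \done

Let $k$ be a power of two. A \emph{$k$-block} is a vertical segment from a time $ik$ to $(i+1)k$. It is \emph{steep} if $h$ grows along it by more than $Kk$. Define
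\[
f(k,K)=\sup_I\frac1I\sum_{i=0}^{I-1}\Prob[U_k(ik)>Kk],\qquad
e(k,K)=\sup_I\frac1{Ik}\sum_{i=0}^{I-1}\E[U_k(ik)-Kk]_+ .
\]
Suppose that $n=Bk$, and that neither $k$-block touching $(y,t_0)$ is steep. By monotonicity, $|h(y',t_0)-h(y,t_0)|\le Kk$ for $|y'-y|\le k$. If this holds for all multiples $y$ of $k$ in $[-5n,5n]$, the base is smooth. On average over any initial sequence of cells, therefore,
\begin{equation}
\Prob(\text{base not smooth})=O[f(n/B,K)]. \label{rough}
\end{equation}

\begin{lemma}\label{boot}
For every $\epsilon>0$ there is a $K$ with $f(k,K)+e(k,K)=O(k^{2-\mu+\epsilon})$.
\end{lemma}
\pf We may assume $\epsilon=3\sigma<\min(\gamma,\mu-2)$. If $k\ge L$, every height at time $t-L$ is at most $h(0,t)$. So $U_k(t)$ is at most the weight of a path of at most $2k$ steps ending at $(0,t+k)$. Lemma~\ref{shape}(iii) then gives the bound on $f$, with $K=2K_0$.

For $k<L$, Eq.~(\ref{first}) gives $f(k,v+1)=O(k^{-\gamma})$. Let $k'$ be the least power of two above $k^{1+\sigma}$, and put $n=Bk'$ and $w=k/\ln^3n$. Suppose that a cell has a smooth base, that the event of Lemma~\ref{shape}(i) holds on $\mathcal R$, and that no weight in $\mathcal R$ exceeds $w$. Then $|h-\tilde h|\le k$ by Eq.~(\ref{paths}). By Lemma~\ref{cell}, every $k$-block in the cell grows by at most $(K'+2)k$. A weight above $w$ occurs with probability $O(n^2w^{-\mu})$. With Eq.~(\ref{rough}), we obtain
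\[
f(k,K'+2)=O[f(k',K)]+O(k^{2-\mu+\epsilon}).
\]
Thus a bound $f=O(k^{-\theta})$, valid for all $k$, implies the same bound with exponent $\min[(1+\sigma)\theta,\mu-2-\epsilon]$ and a larger $K$. Finitely many repetitions prove the claim for $f$.

For $U,U'\ge0$,
\[
(U-Kk)_++(U'-Kk)_+\le(U+U'-2Kk)_++Kk\,(\ind\{U>Kk\}+\ind\{U'>Kk\}).
\]
In the definition of $e$ we may take $I$ to be a power of two, at the cost of a factor $2$. Merge blocks in pairs until one block of length $S=Ik$ remains. The average in question is then at most
\[
K\sum_{j\ge0}f(2^jk,K)+S^{-1}\E[h(0,S)-KS]_+ .
\]
Both terms are $O(k^{2-\mu+\epsilon})$, the second by Lemma~\ref{shape}(iii). \done

Next, we identify the large differences. Write the separation as $a=(\xi,\tau)$, so that $r=\max(|\xi|,\tau)$, and put $\Delta(p)=h(p+a)-h(p)$. By monotonicity,
\begin{equation}
|\Delta(x,t)|\le h(x,t+2r)-h(x,t-r). \label{sandwich}
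\end{equation}
A site $\zeta$ at time $t-j\ge0$ has \emph{age} $j$ relative to $p=(x,t)$. It \emph{separates} if it precedes exactly one of $p$ and $p+a$. For each age $r<j\le t$ there are exactly
\begin{equation}
|\xi-\tau|+|\xi+\tau|=2r \label{count}
\end{equation}
separating sites. Let $\mathcal N_s(p)$ be the number of separating sites with age $j>r$ and $\eta_\zeta-bj>s$.

\begin{lemma}\label{step}
Fix $\omega>0$. As $s\to\infty$, uniformly for $r\le s^{1-\omega}$ and $s\le\min(L,T)^{1-\omega}$,
\begin{align}
\E\bigl\langle\,|\ind\{|\Delta|>s\}-\mathcal N_s|\,\bigr\rangle&=o(rs^{1-\mu}), \label{local}\\
\E\Bigl|\langle\ind\{|\Delta|>s\}\rangle-\frac{2r}b\langle(\eta-s)_+\rangle\Bigr|&=o(rs^{1-\mu}). \label{empirical}
\end{align}
\end{lemma}
\pf Let $n$ be the least power of two above $s^{1+\sigma}$, and let $w=s^{1-\sigma}$. For a small fixed $\sigma>0$,
\[
n=o(\min(L,T)),\qquad w\ge n^{1-\gamma},\qquad n^{1-\gamma}r^\gamma=o(s),\qquad (n^2w^{-\mu})^2=o(s^{2-\mu}).
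\]
Take $K$ from Lemma~\ref{boot}, with $\epsilon$ so small that $n^{2-\mu+\epsilon}=o(s^{2-\mu})$. Call a cell \emph{good} if its base is smooth, the event of Lemma~\ref{shape}(i) holds on $\mathcal R$, and at most one weight in $\mathcal R$ exceeds $w$. On average over the cells,
\begin{equation}
\Prob(\text{cell is bad})=o(s^{2-\mu}). \label{bad}
\end{equation}
By translation invariance, it suffices to consider $p=(0,t)$ with $t$ uniform in $[0,T)$.

\emph{Bad cells.} By Eq.~(\ref{sandwich}), the number of $t\in[in,(i+1)n)$ with $|\Delta|>s$ is at most $3r/s$ times the growth over three consecutive $n$-blocks. Bound the growth $U$ of each block by $Kn+(U-Kn)_+$. This gives
\[
\Prob(|\Delta|>s,\ \text{cell is bad})=O(r/s)\,[\Prob(\text{cell is bad})+e(n,K)]=o(rs^{1-\mu}).
\]

\emph{Good cells.} If no weight exceeds $w$, then $h=\tilde h+o(s)$, and $|\Delta|=o(s)$ by Lemma~\ref{cell}. Otherwise let $\zeta$ carry the large weight. Let $h^w$ be the surface evolved from time $t_0$ with truncated weights. Then $h(p)=h^w(p)$ unless $\zeta\prec p$, in which case
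\[
h(p)=\max\{h^w(p),\ h^w(\zeta)+G^w(\zeta,p)+\eta_\zeta-w\}.
\]
Consequently, uniformly on $\mathcal R$,
\begin{equation}
h(p)=\tilde h(p)+\ind\{\zeta\prec p\}\,[\eta_\zeta-\Phi(p)]_++o(s),\qquad
\Phi(p)=\tilde h(p)-\tilde h(\zeta)-\Gamma(p-\zeta)\ge0. \label{cap}
\end{equation}
Near the cell, a displacement of size $O(r)$ changes $\tilde h$ by $O(r)$. Inside the cone of $\zeta$, it changes $\Gamma$ by $O(n^{1-\gamma}r^\gamma)=o(s)$. Hence $|\Delta(p)|>s$ requires that $\zeta$ separates and that $\eta_\zeta>s/2$.

If a separating $\zeta$ has age $j>r$, one of the points $p^*=\zeta+j(\pm1,1)$ is within $2r$ of $p$. Then
\begin{equation}
|\Delta(p)|=[\eta_\zeta-\Phi(p^*)]_++o(s),\qquad \Phi(p^*)=\tilde h(p^*)-\tilde h(\zeta)-mj\ge cj/2. \label{edge}
\end{equation}
The inequality holds because Lemma~\ref{cell} applies to at least half of the steps from $\zeta$ to $p^*$, and Eq.~(\ref{super}) applies to the rest.

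\emph{Sum over ages.} Fix a large $A$. There are $O(r^2)$ separating sites with $j\le r$, and they contribute $O(r^2s^{-\mu})=o(rs^{1-\mu})$. A site with $j>As$ produces $|\Delta|>s$ in a good cell, or counts in $\mathcal N_s$, only if $\eta_\zeta>j\min(b,c/2)$. By Eq.~(\ref{count}), these sites contribute $O(A^{1-\mu}rs^{1-\mu})$.

There remain at most $2rAs$ positions of $\zeta$ relative to $p$, all at times $\ge t_0$. Each matters only on the event $\eta_\zeta>s/2$, whose probability is $(s/2)^{-\mu}$. Given this event, the cell is still good with probability $1-o(1)$. Indeed, the base and the other weights are independent of $\eta_\zeta$, and the event of Lemma~\ref{shape}(i) is overwhelming.

Without conditioning, $h=\tilde h+o(s)$ on $\mathcal R$ with probability $1-o(1)$. So Eq.~(\ref{flatness}) holds for $\tilde h$ with $R=2As$. Since $\tilde h$ is independent of $\eta_\zeta$, it also holds after conditioning, and then $\Phi(p^*)=bj+o(s)$. By Eq.~(\ref{edge}), the events $|\Delta|>s$ and $\eta_\zeta-bj>s$ can now differ only if $\eta_\zeta=s+bj+o(s)$. This has probability $o(s^{-\mu})$. The remaining sites thus contribute $o(rs^{1-\mu})$ in total. Letting $A\to\infty$ proves Eq.~(\ref{local}).

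Finally, summing Eq.~(\ref{count}) over the sample gives $\langle\mathcal N_s\rangle\le(2r/b)\langle(\eta-s)_+\rangle$. The expectations of the two sides are asymptotically equal, since
\[
2r\sum_{j>r}(1-j/T)_+(s+bj)^{-\mu}=[1+o(1)]\frac{2r\,s^{1-\mu}}{b(\mu-1)} .
\]
Together with Eq.~(\ref{local}), this proves Eq.~(\ref{empirical}). \done

\section{Asymptotic function}
Let $\bar\Delta$ be the mean of $\Delta$ over a row, that is, over the ring at one time in one run. Then $C_q=\langle|\Delta-\bar\Delta|^q\rangle$.

\medskip\noindent\emph{Proof of Theorem~\ref{main}(a) and (b).}
Put $D=M^{q+1-\mu}$ in case (a), and $D=\ln V$ in case (b). Since $\langle\eta^{q+1}\rangle/D$ has a positive limit in law, errors $o(rD)$ in probability are negligible. In (a) take $s_0=rM^\epsilon$ with $\epsilon$ small, and in (b) let $s_0\to\infty$ slowly. In both cases $s_0^q=o(rD)$; in (a) this is the condition on $\kappa$. For fixed $A$, Lemma~\ref{step} applies on $s_0\le s\le AM$, with a smaller $\omega$.

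Cover the sample by $O(V/n^2)$ horizontal translates of the cells used in that lemma at $s=M$. By Eq.~(\ref{bad}), the expected number of bad cells is $o(M^2/n^2)=o(1)$. In a good cell, Eq.~(\ref{cap}) bounds $|\Delta|$ by the largest weight in $\mathcal R$ plus $o(M)$. The regions contain $O(V)$ sites in all. With probability $1-O(A^{-\mu})-o(1)$, therefore, all values of $\eta$ and $|\Delta|$ in the sample are at most $AM$. We work on this event and let $A\to\infty$ at the end.

Now compare
\[
\langle|\Delta|^q\rangle=\int_0^{AM}qs^{q-1}\langle\ind\{|\Delta|>s\}\rangle\,ds
\quad\text{and}\quad
\frac{2r\langle\eta^{q+1}\rangle}{(q+1)b}=\int_0^{AM}qs^{q-1}\frac{2r}b\langle(\eta-s)_+\rangle\,ds .
\]
The range $s\le s_0$ contributes at most $s_0^q$ to the first integral. Its contribution to the second has mean $O(r+r\int_1^{s_0}s^{q-\mu}ds)=o(rD)$. By Eq.~(\ref{empirical}), the remaining parts differ in mean by $o(r\int_{s_0}^{AM}s^{q-\mu}ds)=o(rD)$. This proves Eq.~(\ref{law}) for $\langle|\Delta|^q\rangle$.

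It remains to show that $\bar\Delta$ is negligible. Let $\mathcal Z$ be the set of sample points with $\mathcal N_{s_0}\ge1$. Outside $\mathcal Z$ we have $\mathcal N_s=0$ for all $s\ge s_0$. Integrating Eq.~(\ref{local}) therefore gives $\langle|\Delta|^q\ind_{\mathcal Z^c}\rangle=o(rD)$.

The number of points of $\mathcal Z$ in a row is at most $2r$ times the number of earlier sites of the ring with $\eta_\zeta>s_0+bj$. The latter is a sum of independent indicators with mean $O(Ls_0^{1-\mu})$. By the Chernoff bound, with probability tending to one, $\mathcal Z$ occupies a fraction at most
\[
\phi=O(rs_0^{1-\mu}+rL^{-1}\ln V)=o(1)
\]
of every row. Since $q>1$, H\"older's inequality gives
\[
\langle|\bar\Delta|^q\rangle^{1/q}\le\phi^{1-1/q}\langle|\Delta|^q\rangle^{1/q}+\langle|\Delta|^q\ind_{\mathcal Z^c}\rangle^{1/q}=o[(rD)^{1/q}].
\]
Minkowski's inequality completes the proof. \done

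\noindent\emph{Proof of Theorem~\ref{main}(c).}
The function $(U-Kk)_+$ is superadditive on $U\ge0$. Hence, for every $T$ and every power of two $k$,
\[
\frac1T\sum_{t=0}^{T-1}\E[U_1(t)-Kk]_+=O(k^{2-\mu+\epsilon}).
\]
This follows from Lemma~\ref{boot} if $k\le T$, and from Lemma~\ref{shape}(iii) if $k>T$. The time average of $\Prob(U_1>s)$ is thus $O(s^{1-\mu+\epsilon})$, and that of $\E U_1^q$ is bounded for $q<\mu-1$. By Eq.~(\ref{sandwich}), $|\Delta|$ is at most a sum of $3r$ unit increments at times below $3T$. Minkowski's and Jensen's inequalities give the claim for $1\le q<\mu-1$. The case $q<1$ follows from $q=1$. \done

\noindent\emph{Proof of Theorem~\ref{levy}.}
Let $H$ be the largest height at time $3T$ in the $N$ runs. In each run, these heights are at most $h(0,n)$ with $n=3T+L$. With probability $1-O(A^{-\mu})$, no weight up to time $n$ exceeds $AM$. Equations~(\ref{chain}) and (\ref{layers}) of Appendix A hold for every $\mu>0$. On this event they bound $h(0,n)$ by a variable with mean
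\[
O\Bigl(n\sum_{1\le2^i\le AM}2^{i(1-\mu/2)}\Bigr).
\]
Since $n$ is of order $M^{\mu/2}$, we get $H=O(M)$ in probability for $\mu<2$, and $H=O(M\ln L)$ for $\mu=2$. In every column, $|\Delta|\le H$ and $\sum_{t<T}|\Delta|\le3rH$ by Eq.~(\ref{sandwich}). Hence $C_q\le2^q\cdot3rH^q/T$, which gives the upper bounds.

For the lower bounds, let $\eta_*$ be the largest weight before time $T$ in the first run. It is of order $M$ in probability. Given $\eta_*$, we can generate the run in two stages. First draw the weights before time $T$ independently, conditioned to be at most $\eta_*$, and call the resulting surface $h^\circ$. Then overwrite the weight at an independent uniform site $\zeta$ by $\eta_*$. Clearly $h^\circ\le h$.

Take $k=\lfloor\epsilon L\rfloor$ if $\mu<2$, and $k=\lfloor\epsilon L/\ln L\rfloor$ if $\mu=2$. Within distance $k$ of $\zeta$, the oscillation of $h^\circ$ is at most $h^\circ(\zeta+(0,2k))-h^\circ(\zeta-(0,2k))$. The mean of this difference over $\zeta$ is at most $(4k/T)\max_xh^\circ(x,3T)$. By Markov's inequality, the oscillation is below $\eta_*/4$ except with a probability that vanishes as $\epsilon\to0$, uniformly in large $L$. We may likewise assume that $\zeta$ occurs before time $T-k$.

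In this neighborhood, $h=h^\circ$ at points that $\zeta$ does not precede, and $h\ge h^\circ(\zeta)+\eta_*$ at the others. By Eq.~(\ref{count}), each row of age $r<j\le k/2$ has $2r$ points with $|\Delta|\ge3\eta_*/4$. Since $\sum_t|\bar\Delta|\le3rH$, at most $12rH/\eta_*=o(k)$ rows have $|\bar\Delta|>\eta_*/4$. Therefore $C_q\ge[1-o(1)]\,rk(\eta_*/2)^q/V$, which gives the lower bounds. \done

\section{Discussion}
Of the interval $1/q\le\alpha_q\le2/(q+1)$ found in Ref.~\cite{KH}, only the lower end survives in the limit considered here. For $\mu>2$ and $q\ge\mu-1$,
\[
\alpha_q+\frac{\alpha_q}{\beta_q}=1+\frac1q<2 .
\]
The dynamic exponent $\alpha_q/\beta_q$ is $1$ because the steps move at unit speed. For fixed $N$, Theorem~\ref{main} covers $T=L^\theta$ with $1/(\mu-1)<\theta<\mu-1$. This includes times $T\ll L$, so the failure of the KPZ law does not require a saturated surface.

The scale $M$ grows slowly. For the sample sizes $L=1024$, $T=5000$ and $N=100$ of Ref.~\cite{KH}, it is $800$ at $\mu=3$, but only about $55$ at $\mu=5$, while the fits extend to $x\simeq20$. This suggests that the measured excess of $\alpha_q$ over $1/q$ is a finite-size effect. We have no rate of convergence in Eq.~(\ref{law}), so this remains an interpretation.

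The measured exponent of the effective noise was also found to differ from that of the input noise \cite{KH}. Equation~(\ref{empirical}) supplies a mechanism. A step of height $s$ lives for a time $s/b$, so the tail index of the height differences is $\mu-1$ rather than $\mu$, as for waiting times in a queue \cite{PV}. For the same reason, $C_q$ is governed by the $(q+1)$th moment of the noise. For $q>\mu-1$ its amplitude is not self-averaging, although its dependence on $x$ and $t$ is deterministic.

We have not determined the exponents for $q<\max(1,\mu-1)$, where the prediction of Ref.~\cite{Flory} should be relevant for $2<\mu<5$. For $\mu>2$, we have also not treated samples with $M$ comparable to or larger than $\min(L,T)$. The proofs use the time average in $C_q$, and they do not cover a profile taken at a single time.

In summary, the BD model with power-law noise has $\alpha_q=\beta_q=1/q$ for every $\mu>0$ and every $q\ge\max(1,\mu-1)$, in the limits stated in Theorems~\ref{main} and \ref{levy}. For $\mu>2$, the correlation function is given by Eq.~(\ref{law}), and $q=\mu-1$ is exactly the order at which it starts to diverge with the sample size.

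\appendix

\section{Passage times}
We prove Lemma~\ref{shape}. The decomposition into layers and the infinite slope at the edge go back to Martin \cite{Martin02,Martin04}. The approximation by concave envelopes is a crude form of Alexander's method \cite{Alexander}.

\emph{Large weights.} For $\lambda\ge1$, let $Q_\lambda$ be the largest number of weights above $\lambda$ on a path of $n$ steps with a given first or last point. There are at most $(en/k)^k$ choices for the times of $k$ such sites. By the arithmetic-geometric mean inequality, there are then at most $(3n/k)^k$ choices for their positions. Weights at different times are independent, also on the ring. Thus $\Prob(Q_\lambda\ge k)\le(3n\lambda^{-\mu/2}/k)^{2k}$, and
\begin{equation}
\E Q_\lambda=O(n\lambda^{-\mu/2}),\qquad \Prob(Q_\lambda\ge6n\lambda^{-\mu/2}+y)\le e^{-y}. \label{chain}
\end{equation}
Moreover,
\begin{equation}
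(\eta-\lambda)_+\le\sum_{i\ge0}2^i\lambda\,\ind\{\eta>2^i\lambda\}. \label{layers}
\end{equation}
For $\mu>2$, it follows that
\begin{equation}
\E\max_{\text{paths}}\sum(\eta-\lambda)_+=O(n\lambda^{1-\mu/2}),\qquad
\max_{\text{paths}}\sum[\min(\eta,w)-\lambda]_+=O(n\lambda^{1-\mu/2}+wy), \label{excess}
\end{equation}
where the second bound fails with probability $O(e^{-y}\ln 2w)$. Take $\lambda=1$, $w=s/\ln^3s$ and $y=\ln^2s$. Adding the probability $O(n^2w^{-\mu})$ of a weight above $w$ proves (iii).

\emph{Means.} For $1\le j\le L/3$, the mean $F_j(x)=\E G(0,(x,j))$ is $O(j)$ and does not depend on $L$. Let $g_j$ be the least concave majorant of the points $(x/j,F_j(x)/j)$. We claim that
\begin{equation}
-O(j)\le\E G(0,(x,t))-tg_j(x/t)\le O(j+tj^{-2\gamma}). \label{mean}
\end{equation}
For the lower bound, write $(x,t)$ as a nonnegative combination of the vectors $(x_1,j)$ and $(x_2,j)$ that belong to the adjacent vertices of $g_j$. Round both coefficients down and concatenate optimal paths. The remaining displacement is admissible and contributes a nonnegative weight.

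For the upper bound, let $t'$ be the least multiple of $j$ with $t'\ge t$. By concavity, one of the two roundings $x'$ of $xt'/t$ has $g_j(x'/t')\le g_j(x/t)$, and $(x,t)\preceq(x',t')$. Record the positions of a path to $(x',t')$ at multiples of $j$. There are at most $(2j+1)^{t'/j}$ such skeletons. Put $\lambda=j^{1/\mu}$. For each skeleton, the sum of $G^\lambda$ over its segments has mean at most $t'g_j(x'/t')$. Changing one row of weights changes this sum by at most $\lambda$. By the bounded-differences inequality \cite{McD}, it is sub-Gaussian with variance parameter at most $\lambda^2t'$. Maximizing over skeletons therefore adds $O(\lambda t'\sqrt{j^{-1}\ln(2j+1)})$ to the mean. Removing the truncation adds $O(t'j^{-4\gamma})$ by Eq.~(\ref{excess}). This proves Eq.~(\ref{mean}). With one end free, the same argument gives $\E h(0,t)\le tg_j(0)+O(j+tj^{-2\gamma})$.

\emph{Shape.} Letting $t\to\infty$ on the infinite line shows that $g_{j'}\le g_j+O(j^{-2\gamma})$ for all $j,j'$. Hence $g_j$ converges to an even concave function $g$, with $0\le g-g_j=O(j^{-2\gamma})$. Each $g_j$ has Lipschitz constant $O(j)$. Choosing $j$ of order $|u-u'|^{-1/2}$ shows that $g$ is $\gamma$-H\"older.

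Only one path reaches $(j,j)$, so $g(1)=m$. A path to $(j-1,j)$ has exactly one vertical step. Optimizing its position gives
\[
F_j(j-1)=jm+\E\max_{0\le i<j}\sum_{t=1}^i[\eta(t,t)-\eta(t-1,t)].
\]
The last term diverges, because the sum is a nondegenerate symmetric random walk. Thus $j[g(1-1/j)-m]\to\infty$, and concavity gives the stated behavior at the edge.

\emph{Fluctuations.} Take $j=\max(1,\lfloor\sqrt n/3\rfloor)$ in Eq.~(\ref{mean}). Then $\E G-\Gamma=O(n^{1-\gamma})$ for durations up to $10n$. With $\lambda=n^{1/\mu}$, bounded differences give $\E|G^\lambda-\E G^\lambda|=O(n^{1-4\gamma})$, and the event $|G^\lambda-\E G^\lambda|\le n^{1-4\gamma}\ln n$ is overwhelming. Equation~(\ref{excess}) gives $\E(G-G^\lambda)=O(n^{1-4\gamma})$. With $y=\ln^2n$, it also gives $0\le G^w-G^\lambda=O(w\ln^2n)$ on an overwhelming event. These bounds prove (i), by a union bound, and the first part of (ii). The second part follows from the bound on $\E h$ with $j=\max(1,\lfloor\sqrt k/3\rfloor)$. \done

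\section{Absence of a corner}
We prove Lemma~\ref{corner}. Differentiability of planar limit shapes was recently obtained for first-passage percolation with gamma weights \cite{OpenAI}, and for the corner growth model with more than four moments \cite{JRS}. Those results cover neither the three-step rule nor $\mu\le4$. Like Ref.~\cite{JRS}, we use crossings of thin boxes and a coarse-grained lattice. The symmetry and the power-law tail allow a short argument.

We use Martin's theorem on greedy lattice animals \cite{Martin02}. Let $Y\ge0$ be independent and identically distributed on $\mathbb Z^2$, with $\Lambda=\int_0^\infty\Prob(Y>y)^{1/2}dy<\infty$. Then the largest sum of $Y$ over connected sets of $n$ sites containing the origin, divided by $n$, converges almost surely to a limit that is at most a universal constant times $\Lambda$.

Work on the infinite line, and suppose that $\theta=-g'(0+)>0$. Then $g(u)\le v-\theta|u|$ and $\theta<v$. For a path with weight $W$, duration $\ell$ and displacement $y$, put
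\[
X=W-v\ell+\theta|y|,\qquad X^+=W-v\ell+\theta y .
\]
Under concatenation, $X$ is subadditive and $X^+$ is additive. Also $X^+\le G-\Gamma$. By Lemma~\ref{shape}(i) with $w=n^{1-\gamma}$, and Eq.~(\ref{excess}),
\begin{equation}
\E\max\{X^+:\ \text{paths from the origin with }\ell\le n\}=o(n). \label{sublinear}
\end{equation}
We construct paths that violate this bound.

\emph{Step 1: rich boxes.} Put $\epsilon=\theta/10$, and let $\rho<1/2$ be a small constant. For a large integer $d$, call the box $[-d,2d)\times[0,k]$ \emph{rich} if it contains a path with $X>\epsilon d$. Let $k=k(d)$ be the largest height for which this has probability at most $\rho$. A box of height $1$ is rich with probability $O(d^{1-\mu})$, so $k\ge1$. Any weight above $2\epsilon d$ at a time in $[0,k)$ makes the box rich. The expected number of such weights is therefore at most $2\rho$. In particular, $k(d)=O(d^{\mu-1})$.

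Let $\tau_0=0$. Let $\tau_{i+1}$ be the first end time of a path in the box that starts at or after $\tau_i$ and has $X>\epsilon d$. These are stopping times, so their number $R$ in $(0,k]$ satisfies $\Prob(R\ge i)\le\rho^i$. Define
\[
Y=3\epsilon dR+\sum_{[-d,2d)\times[0,k)}\eta\,\ind\{\eta>2\epsilon d\}.
\]
Cut any path in the box at the times $\tau_i$. A part that ends at some $\tau_i$ has $X$ at most $\epsilon d$ plus its last weight. The one possible remaining part has $X\le\epsilon d$. Hence any paths in the box that occupy disjoint time intervals satisfy
\begin{equation}
\sum(X-\epsilon d)\le Y. \label{Y}
\end{equation}
The number of terms in the sum defining $Y$ is binomial with mean at most $2\rho$. Given that number, the terms are independent copies of $2\epsilon d\,\eta$. So for a fixed $\mu'\in(2,\mu)$, we have $\E(Y/d)^{\mu'}\to0$ as $\rho\to0$, uniformly in $d$. The integral $\Lambda$ for $Y/d$ then also tends to zero.

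\emph{Step 2: open boxes.} Call the box \emph{open} if it contains a path of duration $k$ all of whose initial parts satisfy $W-v\ell\ge-\theta d$. We show that, for small $\rho$, this has probability bounded below independently of $d$.

Take an optimal path from the origin to $(0,Ik)$, with $I\to\infty$. Its weight is $vIk+o(I)$ in probability. Cut it at all multiples of $k$, and whenever it has moved a horizontal distance $d$ since the last cut. Call a piece \emph{costly} if its displacement is $\pm d$, or if some initial part has $W-v\ell<-\theta d$. If $J$ pieces are costly, there are at most $I+J$ pieces.

A piece that starts in $[id,(i+1)d)\times[jk,(j+1)k)$ lies in the translate of the box by $(id,jk)$. The indices $(i,j)$ that are used lie in a connected set of $2(I+J)$ sites containing the origin. Boxes with the same $i$ modulo $3$ are independent. Martin's theorem applies to each of the three classes, completed by independent copies. For small $\rho$, the sum of $Y$ over the boxes used is therefore eventually at most $\epsilon d(I+J)$.

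Every piece has $W-v\ell\le X$. A costly piece has $W-v\ell\le X'-\theta d$, where $X'$ is the value of $X$ for the piece itself or for a final part of it. Summing, and using Eq.~(\ref{Y}),
\[
o(I)\le2\epsilon d(I+J)-\theta dJ .
\]
Thus $J\le I/4+o(I)$. At least $I/2$ of the $I$ time slabs contain no costly piece, and each of them gives an open box. These boxes lie in a connected set of $3I$ sites containing the origin. Martin's theorem, applied to the indicators of open boxes, gives the desired lower bound. We now fix $\rho$.

\emph{Step 3: a gain from a given point.} Fix an integer $B\ge2$ with $\epsilon B\ge8v+1$. Since $1\le k(d)=O(d^{\mu-1})$, there are arbitrarily large $d$ with $k(Bd)<B^\mu k(d)$. Take such a $d$, and put $k'=k(Bd)+1$. The box of width $3Bd$ and height $k'$ is rich with probability above $\rho$. By reflection, it contains a path with $X^+>\epsilon Bd$ with probability above $\rho/2$. It is covered by a number of translates of the small box that depends only on $B$. So the following event has probability bounded below: some path starts in a given small box, stays within $3Bd$ of its first column, lasts at most $k'$ steps, and has $X^+>\epsilon Bd$.

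Require this event for the small box shifted by $(0,6d)$, and require that the small box shifted by $(0,3d)$ is open. Both events are increasing in the weights. By Harris' inequality \cite{Harris}, they occur together with probability at least some $c_0>0$ independent of $d$.

Suppose that both occur, and that the path just described starts at time $6d+j$. Go from the origin to the start of the open crossing in $3d$ steps, and follow the crossing for $j$ steps. Go in $3d$ more steps to the start of that path, and follow it. The resulting path has
\[
X^+\ge(\epsilon B-6v-2\theta)d\ge d .
\]
It stays in $|x|\le S=4Bd$ and lasts at most $6d+k+k'$ steps. Call any path from the origin with these three properties a \emph{success}.

\emph{Step 4: repetition.} Choose $u>0$ small with $1/u$ an integer, and then $j$ large. By the definition of $\theta$ and Lemma~\ref{shape}(ii), the optimal path with displacement $j$ and duration $j/u$ has $\E|X^+|\le c_0j/(64B)$. Concatenate such paths and finish with fewer than $j$ diagonal steps. For large $d$, this \emph{transit} covers any given distance up to $4S$ to the right with $\E|X^+|\le c_0d/3$. It stays less than $S$ to the left of its starting point, and its duration is determined by the distance.

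A \emph{trial} from the origin follows a success with the earliest end time, if there is one, with ties broken by a fixed rule. In either case it then makes a transit to the column $x=3S$. The end time of the success is a stopping time, so transits after a success cost at most $c_0d/3$ in mean. Transits after a failure start at the origin, so they also cost at most $c_0d/3$. The mean of $X^+$ over a trial is therefore at least $c_0d/3$.

Repeat the trial from each arrival point. The starting time of the trial in column $3Si$ depends only on weights with $x\le3Si-2S$. That trial uses only weights with $x>3Si-2S$. All trials thus have the same mean gain. After $I$ trials, the duration is $O(I)$ and $\E X^+\ge Ic_0d/3$. This contradicts Eq.~(\ref{sublinear}). \done

\begin{thebibliography}{99}
\bibitem{KPZ} M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. \textbf{56}, 889 (1986).
\bibitem{Zhang} Y.-C. Zhang, J. Phys. (Paris) \textbf{51}, 2129 (1990).
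\bibitem{Flory} Y.-C. Zhang, Physica A \textbf{170}, 1 (1990); J. Krug, J. Phys. I (France) \textbf{1}, 9 (1991).
\bibitem{Barabasi} A.-L. Barab\'asi, R. Bourbonnais, M. Jensen, J. Kert\'esz, T. Vicsek, and Y.-C. Zhang, Phys. Rev. A \textbf{45}, R6951 (1992).
\bibitem{Myllys} M. Myllys \emph{et al.}, Phys. Rev. E \textbf{64}, 036101 (2001).
\bibitem{KH} H. Katsuragi and H. Honjo, Phys. Rev. E \textbf{67}, 011601 (2003); arXiv:nlin/0211007.
\bibitem{KH2} H. Katsuragi and H. Honjo, arXiv:nlin/0409008.
\bibitem{Mitchell} S. J. Mitchell, arXiv:cond-mat/0210239.
\bibitem{BK} J. Bec and K. Khanin, Phys. Rep. \textbf{447}, 1 (2007).
\bibitem{Martin02} J. B. Martin, Stoch. Process. Appl. \textbf{98}, 43 (2002).
\bibitem{Martin04} J. B. Martin, Ann. Probab. \textbf{32}, 2908 (2004).
\bibitem{HM} B. Hambly and J. B. Martin, Probab. Theory Relat. Fields \textbf{137}, 227 (2007).
\bibitem{GGN} S. Ganguly, V. Ginsburg, and K. Nam, arXiv:2411.08018.
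\bibitem{BSV} J. Baslingker, D. Spivak, and B. Vir\'ag, arXiv:2611.24319.
\bibitem{PV} A. G. Pakes, J. Appl. Probab. \textbf{12}, 555 (1975); N. Veraverbeke, Stoch. Process. Appl. \textbf{5}, 27 (1977).
\bibitem{BF} F. Baccelli and S. Foss, Ann. Appl. Probab. \textbf{14}, 612 (2004).
\bibitem{Alexander} K. S. Alexander, Ann. Probab. \textbf{25}, 30 (1997).
\bibitem{McD} C. McDiarmid, in \emph{Surveys in Combinatorics, 1989} (Cambridge University Press, 1989), p. 148.
\bibitem{OpenAI} OpenAI, \emph{Strict convexity and differentiability of the planar exponential first-passage limit shape}, preprint (2026), github.com/openai/math.
\bibitem{JRS} C. Janjigian, F. Rassoul-Agha, and T. Sepp\"al\"ainen, arXiv:2611.33433.
\bibitem{Harris} T. E. Harris, Proc. Cambridge Philos. Soc. \textbf{56}, 13 (1960).
\end{thebibliography}

\end{document}
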